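\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\title{On the Lech--Mumford constant of a product of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\epsilon{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\bc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\clm}{c_{\mathrm{LM}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
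\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{setting}[thm]{Situation}
\newtheorem*{cl}{Claim}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Mumford called a local ring $R$ semistable if Lech's inequality holds in $R[[t]]$ with the same constant as in a regular ring.
We prove that the product of two semistable complex singularities is semistable, and more generally that the optimal constant is submultiplicative.
We also express the limit constant of Ma and Smirnov in terms of Hilbert series, and deduce that it is multiplicative over $\C$.
In particular, a product is lim-stable if and only if both factors are.
\end{abstract}

\maketitle
\markboth{LECH--MUMFORD CONSTANTS OF PRODUCTS}{LECH--MUMFORD CONSTANTS OF PRODUCTS}

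\tableofcontents

\section{Introduction}
The Lech--Mumford constant measures how large the multiplicity of an ideal can be in comparison with its colength.
Let $(R,\m)$ be a Noetherian local ring of dimension $d$.
Lech \cite{Lech} proved that $e(I)\le d!\,e(\m)\,\ell(R/I)$ for every $\m$-primary ideal $I$, so that
\[
\clm(R):=\sup_{\sqrt{I}=\m}\frac{e(I)}{d!\,\ell(R/I)}
\]
is finite.
For an integer $r\ge 0$, put
\[
c_r(R):=\clm(R[[t_1,\dots,t_r]]).
\]
These numbers were introduced by Mumford \cite{Mumford} and studied systematically by Ma and Smirnov \cite{MS}.
They satisfy $c_0(R)\ge c_1(R)\ge\cdots\ge 1$, and we write $c_\infty(R)$ for their limit.
The ring $R$ is called \textit{Lech-stable} if $c_0(R)=1$, \textit{semistable} if $c_1(R)=1$, and \textit{lim-stable} if $c_\infty(R)=1$.

Semistability sits between a global and a birational condition.
On one side, every closed point of an asymptotically Chow semistable polarized variety has a semistable local ring \cite[Proposition 3.12]{Mumford}.
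On the other side, Ma and Smirnov \cite[Theorem A]{MS}, extending work of Shah \cite{Shah} and Odaka \cite{Odaka}, proved that a semistable $\mathbb{Q}$-Gorenstein singularity in characteristic zero satisfying $(S_2)$ and $(G_1)$ is semi-log canonical. In fact, lim-stability is enough for this.

Products behave well on both sides.
A product of log canonical singularities is log canonical.
Chow stability of complex varieties is detected by balanced embeddings \cite{Zhang}, \cite{Luo}, and a product of balanced embeddings is balanced.
This leads to the following question, in which $\hot$ denotes the completed tensor product over the common residue field.

\begin{ques}\label{main question}
If $R$ and $R'$ are semistable (resp.~lim-stable), is the same true of $R\hot R'$?
\end{ques}

The difficulty is that an ideal of $R\hot R'$ need not be built from ideals of the factors.
In dimension greater than two, the semistable examples of \cite{MS}, such as simple normal crossings and determinantal rings of maximal minors, are obtained by Gr\"obner degeneration and refinements of Lech's inequality.
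A degeneration of one factor may destroy its semistability, however, and we know of no earlier answer to Question \ref{main question} for arbitrary factors.

Our main result answers the question over $\C$.

\begin{thm}[Theorems \ref{submultiplicativity}, \ref{multiplicativity}]\label{intro main}
Let $R$ and $R'$ be complete Noetherian local $\C$-algebras with residue field $\C$. Then
\[
c_1(R\hot R')\le c_1(R)\,c_1(R')
\qquad\text{and}\qquad
c_\infty(R\hot R')=c_\infty(R)\,c_\infty(R').
\]
\end{thm}

The rings need not be reduced, equidimensional or Cohen--Macaulay.
We list some consequences.

\begin{cor}[Corollaries \ref{semistable corollary}, \ref{lim-stable corollary}]
Let $R$ and $R'$ be as above.
\begin{enumerate}[label=$(\arabic*)$]
\item If $R$ and $R'$ are semistable, then so is $R\hot R'$.
\item $R\hot R'$ is lim-stable if and only if $R$ and $R'$ are lim-stable.
\item If $R'$ is semistable and $R/xR$ is semistable for some nonzerodivisor $x$ in the maximal ideal of $R$, then $R\hot R'$ is Lech-stable.
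\end{enumerate}
\end{cor}

Let us outline the proof of Theorem \ref{intro main}.
Semistability is a condition on \textit{all} ideals, and the first step is to replace it by a condition asserting that something \textit{exists}.
We consider the multiplication map $W^{\otimes(k+1)}\to W$ of a large Artinian quotient $W$ of $R$.
Hermitian inner products on the factors give an orthogonal projection onto the complement of its kernel, and a partial trace of this projection is a positive semidefinite operator $\rho$ on $W$.
We show that $c_1(R)$ is computed by choosing the inner products so that a certain compression of $\rho$ has the smallest possible norm (Propositions \ref{finite level} and \ref{duality}).
For a product of rings one can take the tensor products of the inner products, and the inequality for $c_1$ follows.
The duality is a variant of the Kempf--Ness theorem \cite{KN}, and can be viewed as a local counterpart of the criterion of Zhang and Luo.
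The use of Hermitian duality to control tensor products is also familiar from the work of Christandl--Vrana--Zuiddam \cite{CVZ} and Derksen \cite{Derksen} on invariants of tensors.

The second step is the lower bound for $c_\infty(R\hot R')$.
Ma and Smirnov bounded $c_\infty(R)$ from below using the Hilbert series of graded families of ideals.
We allow arbitrary descending chains $\ba_\bullet$ of ideals of finite colength, and show that the resulting bound is sharp.
In the next statement, $H(\ba_\bullet;\beta)=\sum_n\ell(\ba_n/\ba_{n+1})e^{-\beta n}$, and $\ba_\bullet^{*k}$ is the $k$-fold convolution of the chain (see Definition \ref{chain def}).

\begin{thm}[Theorem \ref{Hilbert series formula}]\label{intro formula}
Let $R$ be a $d$-dimensional complete Noetherian local ring containing a field. Then
\[
c_\infty(R)=\sup_{\ba_\bullet,\ \beta>0}\ \liminf_{k\to\infty}\frac{H(\ba_\bullet^{*k};\beta/k)}{k^d\,H(\ba_\bullet;\beta)}.
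\]
\end{thm}

Since Hilbert series multiply under tensor products, this gives the required lower bound, in every characteristic.
Two cases of the product problem are not settled here: the upper bounds in positive characteristic, and the product of two arbitrary Lech-stable rings.
They are discussed at the end of the paper.

\section{Preliminaries}

In this section, $K$ is a field and $(R,\m)$ is a complete Noetherian local $K$-algebra of dimension $d$ with residue field $K$.
The unit ideal is regarded as an ideal of colength zero and multiplicity zero, and $\N=\{0,1,2,\dots\}$.

\subsection{Multiplicities and colengths}
We collect the standard facts that will be needed.
For $a\in\N^r$, we write $t^a=t_1^{a_1}\cdots t_r^{a_r}$ and $|a|=a_1+\dots+a_r$.
An ideal of $R[[t_1,\dots,t_r]]$ is called \textit{monomial in $t$} if it consists of the series whose coefficient of $t^a$ lies in $J_a$ for every $a$, where $(J_a)$ is an increasing family of ideals of $R$. We denote it by $\sum_a J_at^a$.

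\begin{lem}[cf.~\cite{Mumford}, \cite{MS}]\label{degeneration}
Let $r\ge 0$ be an integer.
\begin{enumerate}[label=$(\arabic*)$]
\item For every ideal $\bb\subseteq\m$, we have $c_r(R)\le c_r(\widehat{\gr}_{\bb}R)$, where $\widehat{\gr}_{\bb}R$ is the completion of the associated graded ring at its homogeneous maximal ideal.
\item In the definition of $c_r(R)$, it is enough to consider ideals that are monomial in $t$.
\end{enumerate}
\end{lem}
\begin{proof}
Filter $R[[t_1,\dots,t_r]]$ by the powers of $\bb$ in case (1), and by the monomials $t^a$, ordered by degree and then lexicographically, in case (2).
The associated graded ring has dimension $d+r$.
An ideal $J$ of finite colength and its initial ideal $\init(J)$ have the same colength, and $\init(J)^k\subseteq\init(J^k)$.
Hence $e(J)\le e(\init(J))$.
\end{proof}

\begin{lem}\label{power bound}
There is a constant $M=M(R)$ such that $\ell(R/I^k)\le Mk^d\,\ell(R/I)$ for all ideals $I$ of finite colength and all $k\ge 1$.
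In particular, $e(I)\le d!\,M\ell(R/I)$.
\end{lem}
\begin{proof}
Choose a subring $A=K[[x_1,\dots,x_d]]$ over which $R$ is generated by $M$ elements as a module, and put $J=I\cap A$.
Then $\ell(A/J)\le\ell(R/I)$ and
\[
\ell(R/I^k)\le M\ell(A/J^k)\le M\ell(A/\init(J)^k),
\]
where $\init(J)$ is a monomial initial ideal of $J$.
A monomial $x^a$ lies in $\init(J)^k$ as soon as $x^{\lfloor a/k\rfloor}$ lies in $\init(J)$.
Therefore $\ell(A/\init(J)^k)\le k^d\ell(A/J)$.
\end{proof}

The letter $M$ keeps this meaning for the rest of the paper.

\begin{lem}\label{Minkowski}
For every $\epsilon>0$, there is a constant $C>0$ such that
$e(IJ)\le(1+\epsilon)e(I)+Ce(J)$ for all ideals $I,J\subseteq R$ of finite colength.
\end{lem}
\begin{proof}
For $d\ge1$, this follows from the Minkowski inequality $e(IJ)^{1/d}\le e(I)^{1/d}+e(J)^{1/d}$ of Teissier and Rees--Sharp \cite{RS}, which holds in every Noetherian local ring.
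For $d=0$, every proper ideal has multiplicity $\ell(R)$, and we can take $C=1$.
\end{proof}

\begin{lem}\label{finiteness}
Suppose that $K$ is algebraically closed, and let $\ba$ be an $\m$-primary ideal.
As $J$ runs through the ideals containing $\ba$, only finitely many functions $k\mapsto\ell(R/J^k)$ occur.
\end{lem}
\begin{proof}
These ideals are the closed points of a closed subscheme of a finite union of Grassmannians of $R/\ba$.
By Noetherian induction, it suffices to show that the function is constant on the closed points of a dense open subset of any integral affine subscheme $\Spec D$.
Let $\mathcal{J}$ be the universal ideal in the Noetherian ring $R_D=R\otimes_KD$.
The ring $R_D/\mathcal{J}$ is finite over $D$, so $\bigoplus_k\mathcal{J}^k/\mathcal{J}^{k+1}$ is a finitely generated $D$-algebra.
By generic freeness, it becomes free after inverting one nonzero element of $D$.
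Then every $R_D/\mathcal{J}^k$ is a finitely generated projective $D$-module, and its rank is the colength of $J^k$ at each closed point $J$.
\end{proof}

\subsection{Flags of ideals}
We now describe $c_r(R)$, for $r\ge1$, without reference to the variables $t_1,\dots,t_r$.

\begin{defn}\label{flag def}
\begin{enumerate}[label=(\roman*)]
\item A \textit{flag} on $R$ is an increasing, right-continuous family $F=(F_s)_{s\in\R_{\ge0}}$ of ideals of finite colength with $F_s=R$ for $s\gg0$.
It has finitely many jumps, and is called \textit{integral} if they all occur at integers.
It is called \textit{nontrivial} if $F_0\neq R$.
\item For an integer $r\ge1$, we put
\[
p_r(F):=r\int_0^\infty\ell(R/F_s)\,s^{r-1}\,ds .
\]
This is the sum of the $r$-th powers of the jumps, counted with multiplicities.
\item For an integer $k\ge1$, the flag $F^{*k}$ is given by
\[
F^{*k}_s:=\sum_{s_1+\dots+s_k\le s}F_{s_1}\cdots F_{s_k}.
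\]
\end{enumerate}
\end{defn}

\begin{rem}\label{flag remark}
\begin{enumerate}
\item We have $F^{*k}_{ks}\supseteq (F_s)^k$. By Lemma \ref{power bound}, $\ell(R/F^{*k}_{ks})\le Mk^d\ell(R/F_s)$, and hence $p_r(F^{*k})\le Mk^{d+r}p_r(F)$.
\item Multiplying all jumps by a constant $c>0$ does not change the ratio $p_r(F^{*k})/p_r(F)$. We refer to this as \textit{rescaling}.
\item The \textit{round-up} of $F$ is the integral flag $G_s=F_{\lfloor s\rfloor}$. It satisfies $p_r(G^{*k})\ge p_r(F^{*k})$ and $p_1(G)\le p_1(F)+\ell(R/F_0)$.
If $F$ is nontrivial and is first rescaled by $c$, then $p_r(G)/p_r(F)\to1$ as $c\to\infty$.
\end{enumerate}
\end{rem}

\begin{prop}\label{flag formula}
For every integer $r\ge1$,
\[
c_r(R)=\sup_F\ \limsup_{k\to\infty}\frac{p_r(F^{*k})}{k^{d+r}\,p_r(F)},
\]
where $F$ runs through the nontrivial flags, or equivalently the nontrivial integral flags.
\end{prop}
\begin{proof}
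The two suprema agree by Remark \ref{flag remark}; call their value $c$.
Put $A=R[[t_1,\dots,t_r]]$ and $\Delta=\{\theta\in\R^r_{\ge0}\mid|\theta|=1\}$.
We use polar coordinates in the form
\[
\int_{\R^r_{\ge0}}f(y)\,dy=\int_\Delta\left(r\int_0^\infty f(s\theta)\,s^{r-1}ds\right)d\theta,
\]
where $d\theta$ has total mass $1/r!$.

Let $F$ be a nontrivial flag. For an integer $N\ge1$, put $J=\sum_aF_{|a|/N}\,t^a$.
The coefficient of $t^a$ in $J^k$ is contained in $F^{*k}_{|a|/N}$, so
\[
\ell(A/J^k)\ge\sum_a\ell(R/F^{*k}_{|a|/N})\ge\int_{\R^r_{\ge0}}\ell(R/F^{*k}_{|y|/N})\,dy=\frac{N^r}{r!}\,p_r(F^{*k}).
\]
Moreover, $\ell(A/J)=N^rp_r(F)/r!+o(N^r)$ by convergence of Riemann sums.
Letting $k\to\infty$ and then $N\to\infty$, we get $c_r(R)\ge c$.

For the converse, let $J=\sum_aJ_at^a$ be a proper ideal of finite colength that is monomial in $t$.
Each $\theta\in\Delta$ gives a nontrivial flag $F^\theta_s:=J_{\lfloor s\theta\rfloor}$.
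Put
\[
g_k(\theta):=r\int_0^\infty\ell\bigl(R/(J^k)_{\lfloor s\theta\rfloor}\bigr)\,s^{r-1}ds,
\]
so that $\int_\Delta g_k\,d\theta=\ell(A/J^k)$ and $g_1(\theta)=p_r(F^\theta)$.
If $s_1+\dots+s_k\le s$, then $\sum_i\lfloor s_i\theta\rfloor\le\lfloor s\theta\rfloor$ in each coordinate.
Thus $(F^\theta)^{*k}_s\subseteq(J^k)_{\lfloor s\theta\rfloor}$, and
\[
g_k(\theta)\le p_r\bigl((F^\theta)^{*k}\bigr)\le Mk^{d+r}g_1(\theta).
\]
The reverse Fatou lemma now yields
\[
\frac{e(J)}{(d+r)!}=\lim_{k\to\infty}\int_\Delta\frac{g_k}{k^{d+r}}\,d\theta\le c\int_\Delta g_1\,d\theta=c\,\ell(A/J).
\]
By Lemma \ref{degeneration} (2), we conclude that $c_r(R)\le c$.
\end{proof}

\section{A Hermitian criterion for semistability}

In this section, we give a dual description of $c_1(R)$ and use it to study products.
All local rings are complete Noetherian $\C$-algebras with residue field $\C$, and $d=\dim R$.

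\subsection{Reduction to a finite level}

\begin{defn}
For an $\m$-primary ideal $\ba$ and an integer $k\ge1$, we put
\[
\gamma_k(R,\ba):=\sup_F\frac{p_1(F^{*k})}{k\,p_1(F)},
\]
where $F$ runs through the nontrivial flags with $F_0\supseteq\ba$.
By Remark \ref{flag remark} (1), this is at most $Mk^d$.
\end{defn}

Once $\ba$ is fixed, the limit in Proposition \ref{flag formula} can be moved outside the supremum.

\begin{prop}\label{finite level}
We have $c_1(R)=\sup_{\ba}\limsup_{k\to\infty}\gamma_k(R,\ba)/k^d$.
\end{prop}
\begin{proof}
Proposition \ref{flag formula} shows that $c_1(R)$ is at most the right-hand side.
For the converse, fix $\ba$, a real number $\epsilon>0$ and an integer $N\ge\ell(R/\ba)/\epsilon$.
By Lemma \ref{finiteness} applied to $R[[t]]$, there is $k_0$ such that
\[
\ell(R[[t]]/J^k)\le(c_1(R)+\epsilon)\,k^{d+1}\,\ell(R[[t]]/J)
\]
for all $k\ge k_0$ and all proper ideals $J\supseteq(\ba,t^N)$.

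Let $F$ be a nontrivial flag with $F_0\supseteq\ba$, rescaled so that $p_1(F)=N$.
Then $F_N=R$.
Let $G$ be its round-up and put $J=\sum_iG_it^i$.
We have $J\supseteq(\ba,t^N)$ and $\ell(R[[t]]/J^k)=p_1(G^{*k})$ for all $k$.
Hence, for $k\ge k_0$,
\[
p_1(F^{*k})\le p_1(G^{*k})\le(c_1(R)+\epsilon)k^{d+1}p_1(G)\le(c_1(R)+\epsilon)(1+\epsilon)k^{d+1}p_1(F).
\]
As $k_0$ is independent of $F$, the assertion follows.
\end{proof}

\subsection{Duality}
We begin with some linear algebra.
If $B$ is a positive semidefinite operator on a finite-dimensional Hermitian space $E$, we write $E^B_s$ for the sum of its eigenspaces with eigenvalue at most $s$.

\begin{lem}\label{linear algebra}
Let $\mu\colon E\to W$ be a surjection of finite-dimensional complex vector spaces, let $h$ be a Hermitian inner product on $E$, and let $B$ be positive semidefinite with respect to $h$.
Let $\varphi(\tau)$ be the logarithm of the determinant, in a fixed basis of $W$, of the quotient inner product induced by $h(e^{\tau B}\cdot,\cdot)$.
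Then $\varphi$ is concave, and
\[
\varphi'(0)=\tr(B\Pi),\qquad\lim_{\tau\to\infty}\varphi'(\tau)=\int_0^\infty\dim\bigl(W/\mu(E^B_s)\bigr)\,ds,
\]
where $\Pi$ is the $h$-orthogonal projection onto $(\ker\mu)^\perp$.
\end{lem}
\begin{proof}
Choose an orthonormal basis $(e_i)$ of eigenvectors of $B$, with eigenvalues $b_i$, and let $X$ be the matrix of $\mu$.
The Gram matrix of the quotient inner product is $(Xe^{-\tau B}X^*)^{-1}$.
By the Cauchy--Binet formula,
\[
\varphi(\tau)=-\log\det(Xe^{-\tau B}X^*)=-\log\sum_I|\det X_I|^2\exp\Bigl(-\tau\sum_{i\in I}b_i\Bigr),
\]
where $X_I$ runs through the maximal square submatrices.
The first expression gives $\varphi'(0)=\tr(B\Pi)$, because $\Pi=X^*(XX^*)^{-1}X$.
The second shows that $\varphi$ is concave, and that its limiting slope is the minimum of $\sum_{i\in I}b_i$ over those $I$ for which $(\mu(e_i))_{i\in I}$ is a basis of $W$.
Every such $I$ has at least $\dim(W/\mu(E^B_s))$ elements with $b_i>s$, and equality holds for all $s$ when $I$ is chosen greedily.
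Integrating over $s$ gives the last formula.
\end{proof}

We apply the lemma to a multiplication map.

\begin{setting}\label{hermitian setting}
Let $\ba$ be an $\m$-primary ideal, let $k\ge1$, and let $\bb\subseteq\ba^k$ be an $\m$-primary ideal.
Put $W=R/\bb$ and $E=W\otimes W^{\otimes k}$, and let $\mu\colon E\to W$ be the multiplication.
Given Hermitian inner products $g$ and $h$ on $W$, we equip $E$ with $g\otimes h^{\otimes k}$ and let $\Pi$ be the orthogonal projection onto $(\ker\mu)^\perp$.

For an operator $B$ on $W$ and $1\le j\le k$, let $B_j$ be its action on the $j$-th factor of $W^{\otimes k}$, and put $\widetilde{B}=B_1+\dots+B_k$.
Since $\Pi$ commutes with permutations of these $k$ factors, its partial traces onto them coincide.
Their common value is the positive semidefinite operator $\rho=\rho(g,h)$ on $(W,h)$ characterized by
\[
\tr(B_j\Pi)=\tr(B\rho)\quad\text{for all $B$ and $j$.}
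\]
Finally, $P=P(h)$ denotes the $h$-orthogonal projection of $W$ onto $(\ba/\bb)^\perp$.
\end{setting}

\begin{prop}\label{duality}
In Situation \ref{hermitian setting}, we have
\[
\gamma_k(R,\ba)=\inf_{g,h}\|P\rho P\|,
\]
where $\|\cdot\|$ is the operator norm on $(W,h)$.
\end{prop}
\begin{proof}
Call an operator on $W$ \textit{$h$-admissible} if it is positive semidefinite with respect to $h$ and vanishes on $\ba/\bb$.
These are exactly the positive semidefinite operators with $B=PBP$.
For such $B$, let $F^B_s$ be the ideal of $R$ generated by the preimage of $W^B_s$.
Then $F^B$ is a flag with $F^B_0\supseteq\ba$ and $p_1(F^B)\le\tr B$.
Because $\widetilde{B}$ does not act on the first factor of $E$, the image $\mu(E^{\widetilde{B}}_s)$ is the ideal $(F^B)^{*k}_s/\bb$.
Here we use that $\bb\subseteq\ba^k\subseteq(F^B)^{*k}_0$.
Consequently,
\begin{equation}\label{slope}
\int_0^\infty\dim\bigl(W/\mu(E^{\widetilde{B}}_s)\bigr)\,ds=p_1\bigl((F^B)^{*k}\bigr).
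\end{equation}

Let $g,h$ be arbitrary, and let $F$ be a flag with $F_0\supseteq\ba$.
Splitting the filtration $(F_s/\bb)$ orthogonally, we obtain an $h$-admissible $B$ with $F^B=F$ and $\tr B=p_1(F)$.
By \eqref{slope} and the concavity in Lemma \ref{linear algebra},
\[
p_1(F^{*k})\le\tr(\widetilde{B}\Pi)=k\tr(BP\rho P)\le k\,\|P\rho P\|\,p_1(F).
\]
Thus $\gamma_k(R,\ba)\le\|P\rho P\|$.

For the opposite inequality, fix $g$ and a real number $\gamma>\gamma_k(R,\ba)$.
Let $\mathcal{H}$ be the set of inner products $h$ such that $h-g$ is positive semidefinite and has $\ba/\bb$ in its kernel.
Equivalently, $\mathcal{H}$ consists of the inner products $g(e^B\cdot,\cdot)$ with $B$ $g$-admissible.
Let $\overline{h}$ denote the quotient of $g\otimes h^{\otimes k}$ under $\mu$, and put
\[
\Phi(h):=\log\det\overline{h}-k\gamma\log\det h,
\]
where the determinants are taken in a fixed basis of $W$.

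\begin{cl}
The function $\Phi$ attains its maximum on $\mathcal{H}$.
\end{cl}
\begin{proof}[Proof of Claim]
Let $\Sigma$ be the compact set of $g$-admissible operators of trace one.
For $B\in\Sigma$, the function $\Phi_B(\tau)=\Phi(g(e^{\tau B}\cdot,\cdot))$ is concave by Lemma \ref{linear algebra}.
By \eqref{slope}, its limiting slope is
\[
p_1\bigl((F^B)^{*k}\bigr)-k\gamma\le k\gamma_k(R,\ba)-k\gamma<0.
\]
Hence $\Phi_B(\tau_B)<\Phi(g)$ for some $\tau_B>0$.
For all $B'$ near $B$, we have $\Phi_{B'}(\tau_B)<\Phi(g)$ by continuity, and then $\Phi_{B'}(\tau)<\Phi(g)$ for all $\tau\ge\tau_B$ by concavity.
Since $\Sigma$ is compact, $\Phi<\Phi(g)$ outside a compact subset of $\mathcal{H}$.
\end{proof}

Let $h\in\mathcal{H}$ be a maximizer, and let $B$ be $h$-admissible.
For $\tau\ge0$, the form $h((e^{\tau B}-1)\cdot,\cdot)$ is positive semidefinite and has $\ba/\bb$ in its kernel, so $h(e^{\tau B}\cdot,\cdot)\in\mathcal{H}$.
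The derivative of $\Phi$ along this path at $\tau=0$ is therefore nonpositive.
By Lemma \ref{linear algebra}, this says that
\[
k\tr(B\rho)-k\gamma\tr B\le0.
\]
Taking for $B$ the orthogonal projection onto a line in $(\ba/\bb)^\perp$, we obtain $\|P\rho P\|\le\gamma$.
\end{proof}

\subsection{Semistability of products}

\begin{thm}\label{submultiplicativity}
For all integers $r,r'\ge1$, we have
\[
c_{r+r'-1}(R\hot R')\le c_r(R)\,c_{r'}(R').
\]
In particular, $c_1(R\hot R')\le c_1(R)c_1(R')$ and $c_\infty(R\hot R')\le c_\infty(R)c_\infty(R')$.
\end{thm}
\begin{proof}
Adjoining $r-1$ variables to $R$ and $r'-1$ variables to $R'$, we may assume that $r=r'=1$.
The ring $S=R\hot R'$ has dimension $d+d'$, where $d'=\dim R'$.
Let $\ba\subseteq R$ and $\ba'\subseteq R'$ be primary to the maximal ideals, and put $\bc=\ba S+\ba'S$.
We show that
\begin{equation}\label{finite product}
\gamma_k(S,\bc)\le\gamma_k(R,\ba)\,\gamma_k(R',\ba')\quad\text{for every }k\ge1.
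\end{equation}

Consider Situation \ref{hermitian setting} for $(R,\ba)$ with $W=R/\ba^k$, and for $(R',\ba')$ with $W'=R'/\ba'^k$.
Choose inner products $g,h$ on $W$ and $g',h'$ on $W'$.
Since $\ba^kS+\ba'^kS\subseteq\bc^k$, we may use for $(S,\bc)$ the quotient $W\otimes W'$, with the inner products $g\otimes g'$ and $h\otimes h'$.
After reordering the tensor factors, its multiplication map is $\mu\otimes\mu'$, and
\[
\ker(\mu\otimes\mu')^\perp=(\ker\mu)^\perp\otimes(\ker\mu')^\perp .
\]
The corresponding projection is thus $\Pi\otimes\Pi'$, with partial trace $\rho\otimes\rho'$.
Likewise, the projection onto the orthogonal complement of the image of $\bc$ is $P\otimes P'$.
Proposition \ref{duality} for $S$ gives
\[
\gamma_k(S,\bc)\le\|P\rho P\otimes P'\rho'P'\|=\|P\rho P\|\cdot\|P'\rho'P'\|.
\]
Taking the infimum and applying Proposition \ref{duality} to $R$ and $R'$ proves \eqref{finite product}.

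Every ideal of finite colength in $S$ contains an ideal of the form $\bc$, and $\gamma_k(S,\cdot)$ does not decrease when the ideal is made smaller.
Hence the theorem follows from \eqref{finite product} and Proposition \ref{finite level}.
\end{proof}

\begin{cor}\label{semistable corollary}
The following statements hold over $\C$.
\begin{enumerate}[label=$(\arabic*)$]
\item If $R$ and $R'$ are semistable, then so is $R\hot R'$.
\item If $x\in\m$ is a nonzerodivisor, then $c_0(R\hot R')\le c_1(R/xR)\,c_1(R')$.
\item If $R\to S$ is a flat local $\C$-algebra homomorphism, then
\[
c_1(S)\le c_1(\widehat{\gr}_{\m}R)\,c_1(S/\m S).
\]
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is immediate.
For (2), the completed associated graded ring of $R\hot R'$ with respect to $x$ is $((R/xR)\hot R')[[t]]$.
For (3), flatness gives $\gr_{\m S}S\cong\gr_{\m}R\otimes_{\C}S/\m S$.
In both cases, we conclude by Lemma \ref{degeneration} (1) and Theorem \ref{submultiplicativity}.
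\end{proof}

\begin{eg}
Rational double points are Lech-stable \cite[Theorem D]{MS}, and hence semistable.
By Corollary \ref{semistable corollary} (2), the product of a compound Du Val singularity with any semistable singularity is Lech-stable.
\end{eg}

\section{The limit constant and Hilbert series}

In this section, we prove the formula for $c_\infty(R)$ and deduce its multiplicativity.
We return to an arbitrary field $K$ and a $d$-dimensional complete Noetherian local $K$-algebra $R$ with residue field $K$.

\begin{defn}\label{chain def}
\begin{enumerate}[label=(\roman*)]
\item A \textit{chain} on $R$ is a sequence $R=\ba_0\supseteq\ba_1\supseteq\cdots$ of ideals of finite colength.
We do not require that $\ba_m\ba_n\subseteq\ba_{m+n}$.
Its $k$-fold convolution is the chain
\[
\ba^{*k}_n:=\sum_{n_1+\dots+n_k\ge n}\ba_{n_1}\cdots\ba_{n_k}.
\]
\item For $\beta>0$, we put $H(\ba_\bullet;\beta):=\sum_{n\ge0}\ell(\ba_n/\ba_{n+1})e^{-\beta n}$, and
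\[
\Theta(R):=\sup\ \liminf_{k\to\infty}\frac{H(\ba^{*k}_\bullet;\beta/k)}{k^d\,H(\ba_\bullet;\beta)},
\]
where the supremum is over all $\ba_\bullet$ and $\beta$ with $0<H(\ba_\bullet;\beta)<\infty$.
\end{enumerate}
\end{defn}

\begin{rem}\label{chain remark}
Given a chain, put $\nu_k(\lambda):=k^{-d}\ell(R/\ba^{*k}_{\lceil k\lambda\rceil})$ for $\lambda>0$. Then
\[
k^{-d}H(\ba^{*k}_\bullet;\beta/k)=\beta\int_0^\infty\nu_k(\lambda)e^{-\beta\lambda}\,d\lambda .
\]
Lemma \ref{power bound} gives $\nu_k\le M\nu_1$, so $\Theta(R)\le M$.
If $\ba_\bullet$ is a graded family, then $\ba^{*k}_\bullet=\ba_\bullet$. This is the case that underlies the lower bound for $c_\infty(R)$ in \cite{MS}.
\end{rem}

\begin{thm}\label{Hilbert series formula}
We have $c_\infty(R)=\Theta(R)$.
\end{thm}

When $r$ is large, the factor $s^{r-1}$ in $p_r$ is close to an exponential function on intervals that are long in comparison with $s/r$.
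We will cut a flag into such intervals.
The next lemma controls the error at the two ends, and the proof of the theorem is given after it.

For a flag $F$, we use the non-increasing functions
\[
N(s):=\ell(R/F_s),\qquad V(s):=\limsup_{k\to\infty}k^{-d}\,\ell(R/F^{*k}_{ks}).
\]
Recall that $V\le MN$.

\begin{lem}\label{window}
For every $\epsilon>0$, there is a constant $C=C(R,\epsilon)$ such that
\[
\int_{s_1}^{s_0}V(s)e^{s/\eta}ds\le(1+\epsilon)\Theta(R)\int_{s_1}^{s_0}N(s)e^{s/\eta}ds+C\eta\sum_{i=0,1}N(s_i)e^{s_i/\eta}
\]
for all integral flags $F$ and all rational numbers $s_0>s_1>0$ and $\eta>0$.
\end{lem}
\begin{proof}
After rescaling $F$, $s_0$, $s_1$ and $\eta$ by a common factor, we may assume that $s_0,s_1,\eta$ are integers.
We may also assume that $F_{s_1}\neq R$, since otherwise both sides vanish.
Put $m=s_0-s_1$, and define a chain by $\ba_0=R$ and
\[
\ba_n=\begin{cases}F_{s_0-n}&(1\le n\le m),\\ (F_{s_1})^{1+\lceil(n-m)/\eta\rceil}&(n>m).\end{cases}
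\]
Let $\nu_k$ be as in Remark \ref{chain remark}, and put $\nu=\liminf_k\nu_k$.
For $0<\lambda\le m$, we have $\nu_1(\lambda)=N(s_0-\lambda)$.
For $j\ge1$ and $m+(j-1)\eta<\lambda\le m+j\eta$, Lemma \ref{power bound} gives $\nu_1(\lambda)\le M(1+j)^dN(s_1)$.
In particular, $0<H(\ba_\bullet;1/\eta)<\infty$.
By Fatou's lemma and the definition of $\Theta(R)$,
\begin{equation}\label{chain estimate}
\int_0^\infty\nu(\lambda)e^{-\lambda/\eta}d\lambda\le\Theta(R)\left(\int_0^mN(s_0-\lambda)e^{-\lambda/\eta}d\lambda+C_1\eta N(s_1)e^{-m/\eta}\right),
\end{equation}
where $C_1=M\sum_{j\ge1}(1+j)^de^{1-j}$.

\begin{cl}
There is a constant $C_2=C_2(R,\epsilon)$ such that
\[
V(s_0-\lambda)\le(1+\epsilon)\nu(\lambda)+C_2N(s_0)
\]
for every rational number $\lambda$ with $0<\lambda\le m-\eta$.
\end{cl}
\begin{proof}[Proof of Claim]
Let $\bb_k$ be the sum of the products $\ba_{n_1}\cdots\ba_{n_k}$ with $0\le n_i\le m$ and $\sum_in_i\ge k\lambda$.
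We first check that $\bb_k=\ba^{*k}_{\lceil k\lambda\rceil}$.
Every product in the definition of the latter ideal can be written as
\[
\ba_{n_1}\cdots\ba_{n_k}\cdot(\ba_m)^j,\qquad0\le n_i\le m,\quad\sum_in_i+j\eta\ge k\lambda .
\]
If $j>0$ and $n_i\le m-\eta$ for some $i$, we replace $n_i$ by $m$ and $j$ by $j-1$.
This amounts to deleting the factor $\ba_{n_i}$, so it enlarges the ideal, and it does not decrease $\sum_in_i+j\eta$.
After finitely many steps, either $j=0$ or $n_i>m-\eta\ge\lambda$ for all $i$.
In both cases $\sum_in_i\ge k\lambda$, and the product lies in $\bb_k$.

The ideals $\bb_k$ form a graded family. It is descending, as one sees by deleting a factor of smallest index.
The algebra $\bigoplus_k\bb_k$ is finitely generated over $R$, because the monoid
\[
\Bigl\{(k_0,\dots,k_m)\in\N^{m+1}\Bigm|\sum_n(n-\lambda)k_n\ge0\Bigr\}
\]
is finitely generated by Gordan's lemma.
Hence there is $q\ge1$ with $\bb_{qj}=(\bb_q)^j$ for all $j$, and
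\[
\nu(\lambda)=\frac{e(\bb_q)}{d!\,q^d}.
\]

For $0\le n\le m$, we have $\ba_nF_{s_0}\subseteq F_{s_0-n}$. Therefore
\[
F^{*k}_{k(s_0-\lambda)}\supseteq\bb_k\,(F_{s_0})^k\supseteq\bigl(\bb_q\,(F_{s_0})^q\bigr)^{\lceil k/q\rceil}.
\]
With the constant $C'$ of Lemma \ref{Minkowski}, we obtain
\[
V(s_0-\lambda)\le\frac{e(\bb_q(F_{s_0})^q)}{d!\,q^d}\le(1+\epsilon)\nu(\lambda)+C'\,\frac{e(F_{s_0})}{d!}.
\]
By Lemma \ref{power bound}, the claim holds with $C_2=C'M$.
\end{proof}

Both $V(s_0-\lambda)$ and $\nu(\lambda)$ are monotone in $\lambda$, so the inequality of the claim holds for all but countably many real $\lambda\in(0,m-\eta]$.
On the rest of $(0,m]$, we use $V(s_0-\lambda)\le MN(s_1)$.
This gives
\begin{align*}
\int_0^mV(s_0-\lambda)e^{-\lambda/\eta}d\lambda
&\le(1+\epsilon)\int_0^\infty\nu(\lambda)e^{-\lambda/\eta}d\lambda\\
&\quad+C_2\eta N(s_0)+M\eta N(s_1)e^{1-m/\eta}.
\end{align*}
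The lemma follows on inserting \eqref{chain estimate}, multiplying by $e^{s_0/\eta}$ and substituting $s=s_0-\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hilbert series formula}]
We first show that $c_\infty(R)\ge\Theta(R)$.
Let $\ba_\bullet$ and $\beta$ satisfy $0<H(\ba_\bullet;\beta)<\infty$.
For large $r$, put $b=\lfloor(r-1)/\beta\rfloor$ and
\[
\omega_r(\lambda)=\max\{1-\lambda/b,\,0\}^{r-1}.
\]
Then $\omega_r(\lambda)\le e^{-\beta\lambda}$, and $\omega_r(\lambda)\to e^{-\beta\lambda}$ as $r\to\infty$.
Define a flag by $F_s=\ba_{\lceil b-s\rceil}$ for $s<b$ and $F_s=R$ for $s\ge b$.
It satisfies $F^{*k}_{k(b-\lambda)}\subseteq\ba^{*k}_{\lceil k\lambda\rceil}$ for $0<\lambda\le b$, so
\[
p_r(F)=rb^{r-1}\int_0^\infty\nu_1\omega_r\,d\lambda,\qquad
\frac{p_r(F^{*k})}{k^{d+r}}\ge rb^{r-1}\int_0^\infty\nu_k\omega_r\,d\lambda .
\]
Proposition \ref{flag formula} and the inequality $\nu_k\le M\nu_1$ now give
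\[
c_r(R)\int_0^\infty\nu_1e^{-\beta\lambda}d\lambda\ge\liminf_{k\to\infty}\int_0^\infty\nu_ke^{-\beta\lambda}d\lambda-M\int_0^\infty\nu_1\cdot(e^{-\beta\lambda}-\omega_r)\,d\lambda .
\]
The last integral tends to zero as $r\to\infty$ by dominated convergence.
Thus $c_\infty(R)\ge\Theta(R)$.

For the converse, fix $\epsilon>0$ and an integer $L\ge1$, and let $C$ be as in Lemma \ref{window}.
Choose $r\ge2L$ so large that
\begin{equation}\label{exponential comparison}
(1+\epsilon)^{-1}x^{r-1}\le e^{r(x-1)}\le(1+\epsilon)x^{r-1}\qquad\text{for }1-L/r\le x\le1 .
\end{equation}
Let $F$ be a nontrivial integral flag. For $j\in\Z$, put $\sigma_j=(1-1/r)^j$ and
\[
N_j=\int_{\sigma_{j+1}}^{\sigma_j}N(s)s^{r-1}ds,\qquad V_j=\int_{\sigma_{j+1}}^{\sigma_j}V(s)s^{r-1}ds .
\]
Since $N$ is non-increasing and $(1-1/r)^r<1/2$, we have $N(\sigma_j)\sigma_j^r/r\le2N_j$.
We also have $\sigma_{j+L}/\sigma_j\ge1-L/r\ge1/2$.

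Apply Lemma \ref{window} with $s_0=\sigma_j$, $s_1=\sigma_{j+L}$ and $\eta=\sigma_j/r$, and multiply the result by $\sigma_j^{r-1}e^{-r}$.
Using \eqref{exponential comparison} with $x=s/\sigma_j$, we obtain
\[
\sum_{i=j}^{j+L-1}V_i\le(1+\epsilon)^3\Theta(R)\sum_{i=j}^{j+L-1}N_i+(1+\epsilon)^2C\,(2N_j+4N_{j+L}).
\]
Summing over $j\in\Z$ and dividing by $L$ yields
\[
r\int_0^\infty V(s)s^{r-1}ds\le\left((1+\epsilon)^3\Theta(R)+\frac{6(1+\epsilon)^2C}{L}\right)p_r(F).
\]
By the reverse Fatou lemma, the left-hand side is at least $\limsup_kp_r(F^{*k})/k^{d+r}$.
Hence Proposition \ref{flag formula} gives
\[
c_\infty(R)\le c_r(R)\le(1+\epsilon)^3\Theta(R)+\frac{6(1+\epsilon)^2C}{L}.
\]
As $C$ is independent of $L$, we can let $L\to\infty$ and then $\epsilon\to0$.
\end{proof}

We can now complete the proof of Theorem \ref{intro main}.

\begin{thm}\label{multiplicativity}
Let $R$ and $R'$ be complete Noetherian local $K$-algebras with residue field $K$. Then
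\[
c_\infty(R\hot R')\ge c_\infty(R)\,c_\infty(R'),
\]
and equality holds if $K=\C$.
\end{thm}
\begin{proof}
Put $S=R\hot R'$. Given chains $\ba_\bullet$ on $R$ and $\ba'_\bullet$ on $R'$, consider the chain
\[
(\ba\boxtimes\ba')_n:=\sum_{i+j=n}\ba_i\ba'_jS.
\]
Its associated graded vector space is the tensor product of those of $\ba_\bullet$ and $\ba'_\bullet$, so the Hilbert series multiply.
Moreover, $(\ba\boxtimes\ba')^{*k}=\ba^{*k}\boxtimes\ba'^{*k}$.
Write $\theta(\ba_\bullet;\beta)$ for the lower limit in Definition \ref{chain def} (ii). It follows that
\begin{equation}\label{product of chains}
\Theta(S)\ge\theta(\ba_\bullet;\beta)\,\theta(\ba'_\bullet;\beta)
\end{equation}
whenever both factors are defined.

It remains to arrange that the two parameters agree.
Suppose that $\theta(\ba_\bullet;\alpha)$ is defined, let $\beta>0$ be arbitrary, and put $\bc_n=\ba_{\lceil n\beta/\alpha\rceil}$.
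Then $\bc^{*k}_n\subseteq\ba^{*k}_{\lceil n\beta/\alpha\rceil}$, so the integral formula of Remark \ref{chain remark} gives
\[
H(\bc^{*k}_\bullet;\beta/k)\ge H(\ba^{*k}_\bullet;\alpha/k).
\]
On the other hand, $\ba_i/\ba_{i+1}$ contributes to the Hilbert series of $\bc_\bullet$ in degree $\lfloor i\alpha/\beta\rfloor$, so $H(\bc_\bullet;\beta)\le e^{\beta}H(\ba_\bullet;\alpha)$.
Thus $\theta(\bc_\bullet;\beta)\ge e^{-\beta}\theta(\ba_\bullet;\alpha)$.
Applying this to both factors in \eqref{product of chains} and letting $\beta\to0$, we get $\Theta(S)\ge\Theta(R)\Theta(R')$.

By Theorem \ref{Hilbert series formula}, this is the required inequality.
For $K=\C$, the opposite inequality is part of Theorem \ref{submultiplicativity}.
\end{proof}

\begin{cor}\label{lim-stable corollary}
Let $R$ and $R'$ be as in Theorem \ref{multiplicativity}.
\begin{enumerate}[label=$(\arabic*)$]
\item If $K=\C$, then $R\hot R'$ is lim-stable if and only if $R$ and $R'$ are lim-stable.
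\item For every $n\ge1$, we have $\clm(R^{\hot n})\ge c_\infty(R)^n$.
In particular, $R$ is lim-stable if $\clm(R^{\hot n})$ grows subexponentially in $n$.
\end{enumerate}
\end{cor}
\begin{proof}
Both parts follow from Theorem \ref{multiplicativity} and the inequalities $\clm\ge c_\infty\ge1$.
\end{proof}

\begin{rem}
Let $\mathcal{C}$ be a class of singularities that is closed under products, for instance the class of log canonical complete intersections over $\C$.
By Corollary \ref{lim-stable corollary} (2), a bound of the form $\clm(R)\le e^{o(\dim R)}$ on $\mathcal{C}$ would already imply that every member of $\mathcal{C}$ is lim-stable.
\end{rem}

We end with the cases that our arguments do not reach.

\begin{ques}
Does Theorem \ref{submultiplicativity} hold over algebraically closed fields of positive characteristic?
Is the product of two Lech-stable rings always Lech-stable?
\end{ques}

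\begin{rem}
The only step that uses the complex numbers in an essential way is Proposition \ref{duality}.
As for the second question, $c_0(R)$ is not described by the linear quantity $p_1$, which is the slope of the concave function in Lemma \ref{linear algebra}.
Corollary \ref{semistable corollary} shows that a product of two Lech-stable complex singularities is always semistable, and that it is Lech-stable when one factor has a semistable section by a nonzerodivisor.
\end{rem}

\end{document}
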